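\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A converse to the theorem of Frankel and Lawson]
{Minimal hypersurfaces in positive curvature: a converse to the theorem of Frankel and Lawson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group of a closed embedded minimal hypersurface in a sphere of positive Ricci curvature surjects onto that of each side. It is proved that in dimension four this is stably the only restriction: a closed connected hypersurface of $\mathbb S^4$ has this property if and only if, after connected sums with the standard $\mathbb S^1\times\mathbb S^2$, it is isotopic to a minimal hypersurface of a metric with sectional curvature $\geq1$. In $\mathbb S^{n+1}$, $n\geq4$, every finitely presented group is shown to be the fundamental group of a side of such a minimal hypersurface. The metrics are conformal and arbitrarily $C^1$-close to the round one. Both results follow from a general construction. In any Riemannian manifold of dimension at least four, parallel copies of a closed 2-sided minimal hypersurface, joined by necks along arbitrary disjoint submanifolds of codimension two, can be made minimal by an isotopy and a conformal change that lowers the curvature arbitrarily little.
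\end{abstract}

\maketitle

\section{introduction}

A closed surface can lie in the three-sphere in many knotted ways, but a minimal one cannot. The reason goes back to Frankel \cite{F}, who showed that in a closed manifold of positive Ricci curvature a closed minimal hypersurface carries the whole fundamental group. Lawson \cite{L2} applied the argument to the two sides $D_1,D_2$ of an embedded minimal hypersurface $\Sigma$ and obtained that
\begin{equation}\label{FL}
\pi_1(\Sigma)\rightarrow\pi_1(\bar D_j)\ \text{ is surjective for } j=1,2.
\end{equation}
In $\mathbb S^3$ this forces $\Sigma$ to be a standard Heegaard surface. As every genus occurs \cite{L1}, condition \eqref{FL} describes exactly the isotopy classes of minimal surfaces there. Choe and Fraser \cite{CF} extended \eqref{FL} to separating minimal hypersurfaces in nonnegative Ricci curvature, and proved versions of it for negative lower bounds and for convex boundary.

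What happens in higher dimensions? There \eqref{FL} is a weak condition, and one would like to know whether minimality imposes others. For positive mean curvature the answer is due to Lawson and Michelsohn \cite{LM}: in dimension at least five the boundary of a compact domain $D$ with $\pi_1(D,\partial D)=0$ is isotopic to a mean convex hypersurface. They shrink $D$ towards a spine. This cannot be done to both sides at once, and the known minimal hypersurfaces have rather special topology. Most of those in the round $\mathbb S^4$ come from a continuous symmetry, like the spheres of Hsiang \cite{Hs}, the three-torus of Carlotto and Schulz \cite{CS}, and the recent examples of Wang, Wang and Zhou \cite{WWZ} and of Wang \cite{Wa}. Kapouleas and Zou \cite{KZ} obtained connected sums of $\mathbb S^1\times\mathbb S^2$ by doubling the equator. See \cite{FT}, \cite{LW} for higher-dimensional spheres.

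In this paper we prove a stable converse of \eqref{FL} in the four-sphere (Theorem \ref{converse}). A closed connected hypersurface of $\mathbb S^4$ satisfies \eqref{FL} if and only if, after finitely many trivial handles are added to it, it is isotopic to a minimal hypersurface of a metric of positive Ricci curvature. The metric can be taken conformal and $C^1$-close to the round one, with sectional curvature $\geq1$. Moreover, if $Y$ is any closed connected 3-manifold that embeds smoothly in $\mathbb S^4$, then $Y\#k(\mathbb S^1\times\mathbb S^2)$ embeds minimally for some $k$ and some such metric. Often no handles are needed. The double of every link exterior occurs, and so does a homology sphere bounding a contractible side that is not a ball.

In higher dimensions we determine the possible fundamental groups of the sides (Theorem \ref{groups}). By Lawson's theorem they are free in $\mathbb S^3$. In a positively curved $\mathbb S^{n+1}$, $n\geq4$, every finitely presented group occurs.

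These are applications of a construction that works in any Riemannian manifold $(M^{n+1},g)$, $n\geq3$ (Theorem \ref{stack}). Take parallel copies of a closed embedded 2-sided minimal hypersurface $\Sigma$, and join consecutive copies by necks along arbitrary disjoint submanifolds of codimension two in $\Sigma$. The result is isotopic to a minimal hypersurface of $e^{-2V}g$, where $\|V\|_{C^1}<\varepsilon$ and $\nabla^2V\geq-\varepsilon g$. No symmetry, nondegeneracy or balancing is assumed. We do not obtain these hypersurfaces in the original metric, and the converse of \eqref{FL} in the round sphere itself remains open.

The idea is to read the proof of \cite{CF} backwards. That proof, which follows Petersen and Wilhelm \cite{PW}, rests on the superharmonicity of the distance from a minimal hypersurface. Conversely, if the gaps between nearby sheets are superharmonic, then their mean curvatures increase from each sheet to the next. An almost convex conformal factor can therefore cancel all of them. Superharmonic gaps need sinks, and these are provided by the necks, once the necks have been spread densely over $\Sigma$ by an isotopy.

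The matching of catenoids with logarithmic singularities is taken from the doubling and stacking constructions of Kapouleas and Yang \cite{KY}, Kapouleas and McGrath \cite{KM} and Wiygul \cite{Wi}, where the necks sit at points. Approximate solutions of high order along a submanifold were used by Mahmoudi, Mazzeo and Pacard \cite{MMP}. Song and Zhou \cite{SZ} perturbed the metric to produce minimal hypersurfaces with many sheets near a stable one.

\section{superharmonicity}

In this section and the next, $\Sigma^n$, $n\geq3$, is a closed connected embedded 2-sided minimal hypersurface in $(M,g)$. We fix $N\geq2$ and pairwise disjoint nonempty closed submanifolds $K_1,\dots,K_{N-1}$ of codimension two in $\Sigma$. They need not be connected or orientable.

We measure everything in the dilated metric $h^{-2}g$, where $h>0$ is small. The positive constants $c,C$, and all bounds called \emph{uniform}, are independent of $h$. A submanifold depending on $h$ is \emph{uniformly regular} if it has an embedded tubular neighborhood of radius $c$, and its second fundamental form and each derivative of it are uniformly bounded.

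We use the standard estimates for the heat kernel $p_t$ of the closed manifold $\Sigma$. After dilation they give
\[
p_t(x,y)\leq Ct^{-n/2}e^{-d(x,y)^2/5t}\quad(t\leq h^{-2}),\qquad |\nabla p_1(x,y)|\leq Ce^{-d(x,y)^2/5},
\]
and $p_1(x,y)\geq c$ when $d(x,y)$ is bounded. The first lemma spreads all the $K_j$ over $\Sigma$ with nearly equal densities.

\begin{lemma}\label{finger}
Given $\eta>0$ there is $T\geq1$ with the following property. For all small $h$ one can move $K_1,\dots,K_{N-1}$ by an isotopy of $\Sigma$ so that their union is uniformly regular and their volume measures $\mu_j$ satisfy
\[
|e^{T\Delta}\mu_j-w|\leq\eta w,\qquad j=1,\dots,N-1,
\]
for one function $w\geq c$ on $\Sigma$.
\end{lemma}

\begin{proof}
Fix points $x_j\in K_j$. Choose a maximal 1-separated set in $\Sigma$ and join by geodesics those of its points that are at distance $\leq3$. This gives a connected graph of bounded degree. Walk around a spanning tree, add a detour through each $x_j$, and smooth the corners. We obtain a closed immersed curve $\gamma$ whose curvature is uniformly bounded with all its derivatives. It has length at most $C$ in each unit ball and passes within distance $C$ of every point. We arrange that it leaves $x_j$ along a unit geodesic segment normal to $K_j$. Its length measure $\lambda$ satisfies $e^{\Delta}\lambda\geq c_0>0$.

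Let $\gamma_j$ be the arc obtained by cutting $\gamma$ open at $x_j$, and let $\delta>0$ be small. We perturb these arcs by less than $\delta$ in $C^2$, keeping their initial pieces fixed and all derivatives uniformly bounded, so that they become embedded, disjoint, and disjoint from $\bigcup K_i$ except for their initial points. This can be done with a separation independent of $h$, as follows.

Divide the arcs into short, nearly straight segments of comparable fixed length. Distribute the segments among a bounded number of classes so that two segments of the same class are far apart in $\Sigma$. Treat the classes in turn. Translate each non-initial segment of the class by a small vector $v$ in normal coordinates, cutting the translation off on the adjacent halves of the neighboring segments. Since $n\geq3$, the vectors $v$ that bring the segment within distance $\rho$ of $\bigcup K_i$ or of a non-neighboring segment form a set of volume $O(\rho)$. Thus for any $\delta'>0$ some $|v|<\delta'$ achieves the separation $c\,\delta'^{\,n}$. For each new class take $\delta'$ much smaller than all separations already obtained. The process ends after a bounded number of steps.

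Now fix $\rho\leq\delta$ much smaller than the final separation. Transport $T_{x_j}K_j$ along $\gamma_j$ by the normal connection. The geodesic discs of radius $\rho$ tangent to these $(n-2)$-planes sweep out disjoint embedded $(n-1)$-balls. Adjust the first disc to lie in $K_j$, push $K_j$ across the ball, and round both ends by a fixed model. This finger move is an isotopy, and the result is uniformly regular.

Put $\omega=|\mathbb S^{n-3}|\rho^{n-3}$. The volume measure $\mu_j'$ of the lateral part of the finger satisfies
\[
\Big|\int f\,d\mu_j'-\omega\int f\,d\lambda\Big|\leq C\delta\omega\int\sup_{B_1(x)}(|f|+|\nabla f|)\,d\lambda(x),
\]
with $C$ independent of $\delta$. Hence $|e^{t\Delta}(\mu_j'-\omega\lambda)|\leq C\delta\omega$ for $t=1$, and so for all $t\geq1$. The remainder $\mu_j-\mu_j'$ comes from the original $K_j$ and from the two ends of the finger. It has mass at most $CR^{n-2}$ in balls of radius $R\geq1$, so that $|e^{T\Delta}(\mu_j-\mu_j')|\leq C/T$. Set $w=\omega e^{T\Delta}\lambda\geq c_0\omega$, and choose first $\delta$ small and then $T$ large.
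\end{proof}

To glue superharmonic functions we use the usual regularized minimum. Fix a smooth even convex function $\Theta$ with $\Theta(t)=|t|/2$ for $|t|\geq1$, and put
\[
{\min}_\delta(u,v)=\frac{u+v}2-\delta\,\Theta\Big(\frac{u-v}\delta\Big).
\]
It equals $\min(u,v)$ where $|u-v|\geq\delta$. With $\kappa=\frac12-\Theta'\in[0,1]$ we have
\begin{equation}\label{regmin}
\begin{split}
&\Delta\,{\min}_\delta(u,v)\leq\kappa\Delta u+(1-\kappa)\Delta v,\\
&|{\min}_\delta(u,v)-\kappa u-(1-\kappa)v|\leq\delta.
\end{split}
\end{equation}

Let $m_j=j(N-j)$, so that $m_0=m_N=0$ and $2m_j-m_{j-1}-m_{j+1}=2$. Set $c_{jj}=2m_j$ and $c_{j,j\pm1}=-m_{j\pm1}$. We write $r_i$ for the distance from $K_i$ in $\Sigma$. Here and below, terms whose index is out of range are omitted.

\begin{lemma}\label{gap}
Let the $K_j$ be placed as in Lemma \ref{finger}, with $\eta$ small depending on $N$. Then there are a uniform $r_0>0$ and smooth functions $\phi_j$ on $\Sigma\setminus(K_{j-1}\cup K_j\cup K_{j+1})$ such that\\
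{\rm a)} $\Delta\phi_j\leq-c$;\\
{\rm b)} $\phi_j=c_{ji}\log r_i-\sqrt{r_i}$ on $\{r_i\leq r_0\}$ for $|i-j|\leq1$;\\
{\rm c)} outside these tubes $\phi_j$ and each of its derivatives are uniformly bounded.
\end{lemma}

\begin{proof}
Fix $j$ and let $\mu=\sum_{|i-j|\leq1}(c_{ji}-\frac13)\mu_i$. The coefficients have sum at least 1, so $e^{T\Delta}\mu\geq w/2$ if $\eta$ is small. The function
\[
\phi=-2\pi\int_0^Te^{t\Delta}\mu\,dt
\]
satisfies $\Delta\phi=2\pi(\mu-e^{T\Delta}\mu)$. Thus $\Delta\phi\leq-c$ off the support of $\mu$.

Let $E=\sum(c_{ji}-\frac13)\chi(r_i)\log r_i$, where $\chi$ cuts off inside the tubular neighborhoods. Since $\Delta r_i=1/r_i+O(1)$, we have $\Delta E=2\pi\mu+f$, where $f$ is supported in the tubes and $|f|\leq C/r_i$. Therefore $|e^{t\Delta}f|\leq Ct^{-1/2}$ for $t\leq T$, and
\[
\phi-E=\int_0^Te^{t\Delta}f\,dt-e^{T\Delta}E
\]
is uniformly bounded. Away from the support of $\mu$ the derivatives of $\phi$ are bounded by interior estimates.

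On a tube $\{r_i\leq r_*\}$ of small uniform radius consider $\phi'=c_{ji}\log r_i-\sqrt{r_i}+C_0$. We have
\[
\Delta\phi'=-\tfrac14r_i^{-3/2}+O(r_i^{-1})\leq-1,\qquad \phi'-\phi=\tfrac13\log r_i+C_0+O(1).
\]
Choose $C_0$ so that $\phi'-\phi>1$ for $r_*/2\leq r_i\leq r_*$. Then choose $r_0$ so that $\phi'-\phi<-1$ for $r_i\leq r_0$. Replace $\phi$ by $\min_1(\phi,\phi')$ in each of the tubes, and subtract $C_0$. By \eqref{regmin} the result has the required properties.
\end{proof}

\section{stacking}

The mean curvature of a hypersurface with unit normal $\nu$ is $H=\operatorname{div}\nu$. The hypersurface is minimal for the metric multiplied by $e^{-2V}$ if and only if
\begin{equation}\label{conformal}
H=n\,\partial_\nu V.
\end{equation}
Let $(x,z)$ be Fermi coordinates about $\Sigma$. The graph of a $C^2$-small function $u$, with the upward normal, has mean curvature
\begin{equation}\label{graph}
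H(u)=-Lu+O(\|u\|_{C^2}^2),\qquad L=\Delta+P,\quad|P|\leq Ch^2,
\end{equation}
where $L$ is the Jacobi operator of $\Sigma$ in $h^{-2}g$. Put
\[
\ell=h^6,\qquad\tau=\ell^A,\qquad\Lambda=\log(1/\tau).
\]
The constant $A\geq25$ will be fixed later, and $h$ is small depending on $A$. Note that $h^2\Lambda\rightarrow0$. The necks will have waist comparable to $\tau$, and they will be joined to the sheets at a distance comparable to $\ell$.

Let $K$ be one of the $K_j$, placed as in Lemma \ref{gap}, and let $r$ be the distance from it. Let $\tau\leq\sigma\leq C\tau$ and $|z_0|\leq C\tau\Lambda$. Fix smooth functions $\alpha(s),\beta(s)$ with $(\alpha,\beta)=(0,\pm1)$ for $\pm s\geq1$ and
\[
\vartheta:=\beta\tanh s-\alpha\sech s>0.
\]
Consider the triples $(y,\omega,s)$, where $\omega\in T_y\Sigma$ is a unit normal of $K$ at $y$ and $\sigma\cosh s\leq2\ell$. A small function $\psi$ of these variables defines a \emph{neck}, parametrized by
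\begin{equation}\label{param}
x=\exp_y\big(\sigma(\cosh s+\alpha\psi)\,\omega\big),\qquad z=z_0+\sigma(s+\beta\psi).
\end{equation}
For $\psi=0$ it is a bundle of catenoids over $K$. We use uniform local coordinates $y$ on $K$ and local normal frames, in which $\omega$ is an angle $\theta$. Set
\[
\|\psi\|_k=\sup\ \sech s\sum_{|I|\leq k}|\partial^I_{y,\theta,s}\psi|.
\]

\begin{lemma}\label{neck}
There is a function $\psi$ with $\|\psi\|_k\leq C_k\Lambda^2\tau$ for every $k$ whose neck satisfies $|\nabla^kH|\leq\tau^2$ for $k\leq3$. Over $\{\ell/8\leq r\leq2\ell\}$ this neck consists of the graphs of two functions $v^\pm$, and
\begin{equation}\label{ends}
\big|\nabla^k\big(v^\pm-z_0\mp\sigma\log(2r/\sigma)\big)\big|\leq C_k\tau\Lambda^2\ell^{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F(\psi)=\sigma\cosh^2s\cdot H$, with the normal that points upward on the upper end. Let $\mathcal F_0$ be the same operator for $K$ a point of the plane $\mathbb R^2\subset\mathbb R^3$. It does not depend on $\sigma$, and
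\[
\mathcal F_0(0)=0,\qquad D\mathcal F_0(0)\varphi=-\mathcal L(\vartheta\varphi),\qquad\mathcal L=\partial_s^2+\partial_\theta^2+2\sech^2s.
\]
Call an expression \emph{tame} if it is a smooth function of $(y,\theta,s)$ and of the 2-jet of $\psi$, uniformly bounded with each of its derivatives as long as that jet is small. We claim that
\begin{equation}\label{structure}
\mathcal F=\mathcal F_0+\Lambda\sigma\cosh s\cdot\mathcal R,\qquad\text{with $\mathcal F_0$ and $\mathcal R$ tame.}
\end{equation}

Use Fermi coordinates $(y,\xi)$ about $K$, $\xi\in\mathbb R^2$. Along $K$ the metric is the sum of that of $K$ and $d\xi^2+dz^2$. For bounded $s$, dilating $(\xi,z-z_0)$ by $1/\sigma$ shows that $\sigma H$ depends smoothly on the jet of $\psi$ and on $(\sigma,z_0)$ up to $(0,0)$, where it takes its Euclidean value. This gives \eqref{structure} there.

For $|s|\geq1$ the neck is the graph of $u=z_0\pm\sigma(|s|+\psi)$, with $r=\sigma\cosh s$. So
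\[
\mathcal F=\pm\frac{r^2}\sigma\big(-a^{pq}(x,u,\partial u)\,\partial_p\partial_qu+b(x,u,\partial u)\big)
\]
with uniformly smooth coefficients, and $b(x,0,0)=0$ because $\Sigma$ is minimal. Since $r\partial_r=\coth s\,\partial_s$, the expressions
\[
\frac u{\Lambda\sigma},\quad\frac r\sigma\partial_\xi u,\quad\frac1\sigma\partial_yu,\quad\frac{r^2}\sigma\partial^2_\xi u,\quad\frac r\sigma\partial_\xi\partial_yu,\quad\frac1\sigma\partial_y^2u
\]
are tame. Hence the terms containing $b$, $\partial_\xi\partial_yu$ or $\partial_y^2u$ are tame multiples of $\Lambda r$. The same is true of the error made by evaluating the coefficients of $\partial_\xi^2u$ at $\xi=0$, $u=0$, $\partial_yu=0$. What remains is $\mathcal F_0$, and it is tame. This proves \eqref{structure}.

Next we solve $\mathcal L\varphi=f$ for each fixed $y$, by Fourier series in $\theta$. Suppose that the mode $f_m$ satisfies $|f_m|\leq\cosh s$. For $|m|\leq1$ we take zero Cauchy data at $s=0$. The homogeneous solutions are
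\[
\tanh s,\ \ 1-s\tanh s\quad(m=0),\qquad\sech s,\ \ \sinh s+s\sech s\quad(|m|=1),
\]
and variation of constants gives $|\varphi_m|\leq C(1+|s|)\cosh s\leq C\Lambda\cosh s$. For $|m|\geq2$ we take zero Dirichlet data. As
\[
(\partial_s^2-m^2+2\sech^2s)\cosh s\leq-(m^2-3)\cosh s,
\]
the maximum principle gives $|\varphi_m|\leq\cosh s/(m^2-3)$. Summing, we get a right inverse $\mathcal G$ of $\mathcal L$. It commutes with rotations and reflections of the circle, so it does not depend on the normal frame. It commutes with $\partial_y$ and $\partial_\theta$, and derivatives in $s$ are controlled by the equation. Therefore $\|\mathcal Gf\|_k\leq C_k\Lambda\|f\|_{k+2}$.

Define $\psi_0=0$ and $\psi_{p+1}=\psi_p+\vartheta^{-1}\mathcal G\mathcal F(\psi_p)$. By \eqref{structure}, $\|\mathcal F(0)\|_k\leq C\Lambda\tau$. A function with $\|\psi\|_k\leq C\Lambda^2\tau$ is $O(\Lambda^2\ell)$ in the unweighted $C^k$ norm. So \eqref{structure} and Taylor's formula give, inductively, $\|\psi_{p+1}\|_k\leq C\Lambda^2\tau$ and
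\[
\|\mathcal F(\psi_{p+1})\|_k\leq C\Lambda^2\ell\,\|\psi_{p+1}-\psi_p\|_{k+2}\leq C\Lambda^3\ell\,\|\mathcal F(\psi_p)\|_{k+4},
\]
with $C$ depending on $p$ and $k$. After a number of steps that depends only on $A$ we have $\|\mathcal F(\psi_p)\|_3\leq\tau^7$. Passing from $\mathcal F$ to $H$ costs a factor $C/\tau$, and so does each covariant derivative. This proves the bound on $H$. Finally $|s|=\log(2r/\sigma)+O(\sigma^2/r^2)$ gives \eqref{ends}.
\end{proof}

We can now assemble the sheets and the necks.

\begin{definition}
Identify a tubular neighborhood of $\Sigma$ with $\Sigma\times\mathbb R$. Let $T_j\subset\Sigma$ be disjoint tubular neighborhoods of the $K_j$, and let $T_0=T_N=\emptyset$. The \emph{stack} $\Sigma[K_1,\dots,K_{N-1}]$ is the hypersurface
\[
\bigcup_{i=1}^N\big(\Sigma\setminus(T_{i-1}\cup T_i)\big)\times\{i\}\ \cup\ \bigcup_{j=1}^{N-1}\partial T_j\times[j,j+1]
\]
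with its corners rounded. It is closed, connected, embedded and 2-sided. Its isotopy class depends only on that of $(K_1,\dots,K_{N-1})$.
\end{definition}

\begin{theorem}\label{stack}
Let $\Sigma$ be a closed connected embedded 2-sided minimal hypersurface in a Riemannian manifold $(M^{n+1},g)$, $n\geq3$. Let $K_1,\dots,K_{N-1}\subset\Sigma$ be disjoint nonempty closed submanifolds of codimension two. Then for every $\varepsilon>0$ there is a smooth function $V$, supported in the $\varepsilon$-neighborhood of $\Sigma$, such that
\[
\|V\|_{C^1}<\varepsilon,\qquad\nabla^2V\geq-\varepsilon g,
\]
and $\Sigma[K_1,\dots,K_{N-1}]$ is isotopic to an embedded minimal hypersurface of $(M,e^{-2V}g)$.
\end{theorem}

\begin{proof}
We continue to work in $h^{-2}g$, with the $K_j$ and $\phi_j$ of Lemma \ref{gap}. Set
\[
\sigma_j=m_j\tau,\quad\lambda_j=\sigma_j\log(2/\sigma_j),\quad\bar u_1=0,\quad\bar u_{j+1}=\bar u_j+2\lambda_j,\quad z_j=\bar u_j+\lambda_j.
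\]
Apply Lemma \ref{neck} to $K_j,\sigma_j,z_j$. By \eqref{ends} the ends of the $j$-th neck are
\[
v_j^+=\bar u_{j+1}+\sigma_j\log r_j+O(\tau\Lambda^2\ell),\qquad v_j^-=\bar u_j-\sigma_j\log r_j+O(\tau\Lambda^2\ell).
\]

\emph{The gaps.} Let $\Sigma_0$ be the set where all $r_j\geq\ell/8$, and define
\[
d_j^{\rm out}=2\lambda_j+\tau\phi_j+\tfrac34\tau\sqrt\ell.
\]
On $\{\ell/8\leq r_j\leq2\ell\}$ define also
\[
d_j^{\rm in}=v_j^+-v_j^-,\qquad d_{j+1}^{\rm in}=\bar u_{j+2}-\tau r_j^2-v_j^+,\qquad d_{j-1}^{\rm in}=v_j^--\bar u_{j-1}-\tau r_j^2.
\]
These functions and the $v_j^\pm$ have $C^5$ norm at most $C\tau\Lambda\ell^{-5}\leq\tau^{3/4}$. By Lemma \ref{gap} a),
\[
Ld_j^{\rm out}\leq\tau(-c+Ch^2\Lambda)<0.
\]
By \eqref{graph} and Lemma \ref{neck}, $Lv_j^\pm=O(\tau^{3/2})$. Since $\Delta r_j^2=4+O(r_j)$, it follows that $Ld_j^{\rm in}\leq C\tau^{3/2}$ and $Ld_{j\pm1}^{\rm in}<0$. By Lemma \ref{gap} b), for each of the three indices $i=j-1,j,j+1$,
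\[
d_i^{\rm out}-d_i^{\rm in}=\tau\big(\tfrac34\sqrt\ell-\sqrt{r_j}\big)+O(\tau\Lambda^2\ell),
\]
and the $k$-th derivatives of this difference are $O(\tau\ell^{1/2-k})$. Take $\delta=\tau\sqrt\ell/10$. Then $\min_\delta(d_i^{\rm out},d_i^{\rm in})$ equals $d_i^{\rm in}$ for $r_j\leq\ell/4$ and $d_i^{\rm out}$ for $r_j\geq\ell$. Making these replacements in $d_i^{\rm out}$, we obtain smooth functions $d_i$ on $\Sigma_0$ with the same $C^5$ bound. By \eqref{regmin},
\begin{equation}\label{super}
Ld_i\leq C\tau\sqrt\ell.
\end{equation}

\emph{The sheets.} Let $\chi_j$ be a cut-off function of $r_j/\ell$ that equals 1 for $r_j\leq\ell/4$ and 0 for $r_j\geq\ell/2$. On $\Sigma_0$ put
\[
u_1=\sum_j\chi_j\,(v_j^--d_1-\dots-d_{j-1}),\qquad u_{i+1}=u_i+d_i.
\]
For $\ell/8\leq r_j\leq\ell/4$ we then have
\begin{equation}\label{near}
u_{j-1}=\bar u_{j-1}+\tau r_j^2,\quad u_j=v_j^-,\quad u_{j+1}=v_j^+,\quad u_{j+2}=\bar u_{j+2}-\tau r_j^2.
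\end{equation}
The gaps $d_i=d_i^{\rm out}$ with $|i-j|\geq2$ are smooth across $K_j$. Hence every $u_i$ with $i\neq j,j+1$ extends by the same formula over $\{r_j\leq\ell/8\}$, while the graphs of $u_j$ and $u_{j+1}$ are joined there by the $j$-th neck. Let $S$ be the resulting closed hypersurface.

We have $\|u_i\|_{C^5}\leq\tau^{3/4}$ and $|u_i-\bar u_i|\leq C_1\tau\log(1/\ell)$, where $C_1$ is independent of $A$ once $h$ is small. On the other hand $\lambda_j\geq\frac12A\tau\log(1/\ell)$. We fix $A$ so large that
\begin{equation}\label{order}
z_{i-1}+2\tau<u_i<z_i-2\tau.
\end{equation}
The $j$-th neck lies between the heights $\bar u_j$ and $\bar u_{j+1}$. Thus $S$ is embedded and isotopic to the stack. Moreover, by \eqref{param} and \eqref{order}, $S$ becomes uniformly regular after dilation by $1/\tau$.

\emph{The conformal factor.} Let $q_i$ be $H(u_i)/n$, cut off on the annuli $\ell/8\leq r_j\leq\ell/4$, $j=i-1,i$, and extended by zero inside them. On these annuli $H(u_i)$ is $O(\tau^2)$ in $C^3$. So $q_i$ is smooth on all of $\Sigma$, and
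\[
\|q_i\|_{C^3}\leq C\tau^{3/4},\qquad\|H(u_i)-nq_i\|_{C^2}\leq C\tau^{3/2}.
\]
We claim that everywhere on $\Sigma$
\begin{equation}\label{monotone}
q_{i+1}-q_i\geq-C\tau\sqrt\ell.
\end{equation}
Where $u_i$ and $u_{i+1}$ are both defined this follows from \eqref{graph} and \eqref{super}. On $\{r_j\leq\ell/8\}$ we have $q_j=q_{j+1}=0$, and $q_{j-1}<0<q_{j+2}$ by \eqref{near}. This covers the remaining cases.

Let $\zeta$ be smooth and nondecreasing, equal to 0 on $(-\infty,-1]$ and to 1 on $[1,\infty)$. Let $\chi(z)$ be a cut-off function supported in $(-1,1)$ and equal to 1 near 0. Define
\[
V_0(x,z)=\chi(z)\int_0^z\Big[q_1(x)+\sum_{j=1}^{N-1}(q_{j+1}-q_j)(x)\,\zeta\Big(\frac{t-z_j}\tau\Big)\Big]dt.
\]
Then $\|V_0\|_{C^1}\leq C\tau^{3/4}$, and by \eqref{monotone}
\[
\nabla^2V_0=\sum_j\frac{q_{j+1}-q_j}\tau\,\zeta'\Big(\frac{z-z_j}\tau\Big)\,dz^2+O(\tau^{3/4})\geq-C\sqrt\ell.
\]
By \eqref{order}, near the graph of $u_i$ we have $V_0=zq_i(x)+f(x)$ with $\|f\|_{C^3}\leq C\Lambda\tau^{7/4}$. Hence $\partial_\nu V_0-q_i$ is $O(\tau^{3/2})$ in $C^2$ on this graph. Near the part of the $j$-th neck where $r_j\leq\ell/8$, $V_0$ is a function of $x$ alone, with the same bound as $f$. Consequently the error $e=H-n\,\partial_\nu V_0$ satisfies, on all of $S$,
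\[
|\nabla^ke|\leq C\tau^{3/2-k},\qquad k=0,1,2.
\]
Let $\varrho$ be the signed distance from $S$ and $\Pi$ the nearest point projection onto $S$. Both are smooth on a tube of radius $c\tau$. The function
\[
V_1=\frac1n\,\varrho\,\chi\Big(\frac\varrho{c\tau}\Big)\,e\circ\Pi
\]
has $\|V_1\|_{C^2}\leq C\tau^{1/2}$, and $n\,\partial_\nu V_1=e$ on $S$. So $V=V_0+V_1$ satisfies \eqref{conformal}.

Since $\tau^{1/2}\leq\sqrt\ell=h^3$, in the original metric we have $\|V\|_{C^1}\leq Ch^2$ and $\nabla^2V\geq-Ch\,g$, and $V$ is supported within distance $h$ of $\Sigma$. It remains to take $h$ small.
\end{proof}

\begin{corollary}\label{curvature}
Let $M$ be closed. If $g$ satisfies a strict lower bound on its sectional or Ricci curvature, then every stack over $\Sigma$ is isotopic to a minimal hypersurface of a conformal metric, arbitrarily $C^1$-close to $g$, with the same bound. If $g$ is the round metric of $\mathbb S^{n+1}$, the new metric can be taken with sectional curvature $\geq1$.
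\end{corollary}

\begin{proof}
For $g$-orthonormal $X,Y$ the sectional curvatures of $g$ and $\tilde g=e^{-2V}g$ are related by
\begin{align*}
e^{-2V}\sec_{\tilde g}(X,Y)&=\sec_g(X,Y)+\nabla^2V(X,X)+\nabla^2V(Y,Y)\\
&\qquad+(XV)^2+(YV)^2-|\nabla V|^2\\
&\geq\sec_g(X,Y)-2\varepsilon-\varepsilon^2.
\end{align*}
This proves the first statement. For the second, multiply $\tilde g$ by a constant close to 1.
\end{proof}

\begin{remark}
Only lower bounds survive. Between the sheets $\nabla^2V$ has an eigenvalue of order $h^{-2}$, so the new metrics are not $C^2$-close to $g$. The hypothesis $n\geq3$ was used only in Lemma \ref{finger}: a finite set in a surface cannot be made dense by an isotopy.
\end{remark}

\section{four-sphere}

Over the equator of $\mathbb S^4$ the necks run along links, and we show that stacks of three sheets already account for every hypersurface, up to one-handles. All hypersurfaces in this section are closed, connected and smoothly embedded. The \emph{sides} of a hypersurface are the closures of the two components of its complement.

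In dimension four we may pass between the smooth and the piecewise linear categories \cite{HM}, \cite{Ce}, and we round corners without mention. Two hypersurfaces related by an orientation preserving diffeomorphism of $\mathbb S^4$ are isotopic, by the disc theorem applied to a ball containing one of them.

\begin{definition}
To \emph{add a one-handle} to $Y\subset\mathbb S^4$ is to take a properly embedded arc in one side and transfer a regular neighborhood of it to the other side. The new hypersurface is diffeomorphic to $Y\#(\mathbb S^1\times\mathbb S^2)$. If the arc is parallel into $Y$, the operation is a \emph{stabilization}. It is then a connected sum of $(\mathbb S^4,Y)$ with the standard pair $(\mathbb S^4,\mathbb S^1\times\mathbb S^2)$.
\end{definition}

It is well known that a link made of two trivial sublinks determines a hypersurface of $\mathbb S^4$; see \cite{Li}, \cite{Hi}. The next lemma says that this construction is stably universal. For related normal forms see Agol and Freedman \cite{AF}.

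\begin{lemma}\label{normal}
After finitely many one-handles are added, every hypersurface $Y\subset\mathbb S^4$ is isotopic to a stack $\mathbb S^3[K_1,K_2]$, where each of $K_1$ and $K_2$ is a trivial link.
\end{lemma}

\begin{proof}
Triangulate $\mathbb S^4$ smoothly so that the sides $D_1,D_2$ are subcomplexes. After subdivision the triangulation is shellable \cite{BM}, \cite{AB}. So the complement of one open 4-simplex collapses to a vertex. Order the elementary collapses by decreasing dimension, and let $X$ be what is left when all 4-simplices and 3-simplices are gone. Then $X$ is a collapsible 2-complex containing all vertices and edges.

Consider the handle decomposition that has a $k$-handle for each $k$-simplex \cite[Chapter 6]{RS}. Handles of the same index are disjoint, and the handles of a subcomplex form a regular neighborhood of it. Let $D$ be the union of all 0-handles, all 1-handles, and the 2-handles of the triangles of $D_1$.

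We obtain $D$ from the regular neighborhood of $D_1$ in two steps. First we attach the missing 0-handles and 1-handles. As the 1-skeleton is connected, each of these 0-handles cancels against one of these 1-handles, so this step amounts to adding one-handles to $Y$. Then we transfer the 4-handles and 3-handles of $D_1$ to the other side. Seen from that side they are 0-handles and 1-handles, and the dual 1-skeleton is connected. Hence $\partial D$ is obtained from $Y$ by an isotopy and by adding one-handles.

Let $W_-$ be the union of the handles of $X$, and $W_+$ the union of the other handles. Reading the collapse of $X$ backwards, we build $W_-$ from the neighborhood of a tree by attaching one cancelling pair after another. Each pair consists of a 1-handle and a 2-handle running over it once. The union of such a pair is a 4-ball in which the cocore of the 2-handle is an unknotted disc. It is attached along a 3-ball that misses this cocore and all the earlier ones. So each step is a boundary connected sum with a standard disc pair. It follows that $W_-$ is a ball in which the cocores of the 2-handles form a trivial system of discs. That is, they are isotopic to disjoint discs in $\partial W_-$ pushed into the interior.

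Reading the first part of the collapse forwards, we build $W_+$ in the same way from the dual handles. So $W_+$ is a ball in which the cores of its 2-handles form a trivial system of discs.

Therefore $D$ is obtained from $W_-$ by removing a neighborhood of a trivial system of discs in $W_-$ and adding a neighborhood of a trivial system of discs in $W_+$. Let $K_1$ and $K_2$ be the boundaries of these two systems. They are disjoint trivial links in $\partial W_\pm=\mathbb S^3$. We may assume that both are nonempty, since adding a split unknot to either is a stabilization.

Write $\mathbb S^4$ as $\mathbb S^3\times\mathbb R$ with two poles, so that $W_-=\{z\leq2\}$. The set removed from $W_-$ can be taken to be
\[
T_1\times[1,2]\ \cup\ \bigcup_aB_a\times[0,1],
\]
where the $B_a\subset\mathbb S^3$ are disjoint balls, each containing one component of $T_1$. Join the $B_a$ by solid tubes into a single ball $B$. Transferring the product of such a tube with $[0,1]$ adds a one-handle to $\partial D$. After this the closure of $\{z\leq1\}\setminus(B\times[0,1])$ is a 4-ball meeting the hypersurface in a 3-ball of its boundary. Push the hypersurface across this 4-ball. Its part below $z=2$ becomes
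\[
(\mathbb S^3\setminus T_1)\times\{1\}\ \cup\ \partial T_1\times[1,2].
\]
Doing the same in $W_+$, we arrive at $\mathbb S^3[K_1,K_2]$.
\end{proof}

\begin{theorem}\label{converse}
Let $Y\subset\mathbb S^4$ be a closed connected embedded hypersurface with sides $D_1,D_2$. The following are equivalent.
\begin{enumerate}
\item[a)] The maps $\pi_1(Y)\rightarrow\pi_1(D_j)$, $j=1,2$, are surjective.
\item[b)] After finitely many stabilizations $Y$ is isotopic to a minimal hypersurface of a metric of positive Ricci curvature.
\item[c)] After finitely many stabilizations $Y$ is isotopic to minimal hypersurfaces of metrics with sectional curvature $\geq1$ that are conformal and arbitrarily $C^1$-close to the round metric.
\end{enumerate}
Whether or not {\rm a)} holds, $Y\#k(\mathbb S^1\times\mathbb S^2)$ embeds minimally in such metrics for some $k$.
\end{theorem}

\begin{proof}
Clearly c) implies b). A stabilization adds a free factor $\mathbb Z$ to $\pi_1(Y)$. This factor maps isomorphically onto a new free factor in the group of one side, and trivially into the unchanged group of the other side. So a) holds after a stabilization if and only if it holds before. Hence b) implies a), by \eqref{FL}.

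Assume a). Then every properly embedded arc in $D_j$ is homotopic, with its end points fixed, to an arc parallel into $Y$. Homotopic arcs in a 4-manifold are isotopic by general position. Thus adding a one-handle to $Y$ is a stabilization, and a) persists. By induction all the one-handles of Lemma \ref{normal} are stabilizations, and c) follows from Corollary \ref{curvature} applied to the equator.

The last statement follows directly from Lemma \ref{normal} and Corollary \ref{curvature}.
\end{proof}

In the following cases no stabilization is required.

\begin{corollary}
The following 3-manifolds embed minimally in $\mathbb S^4$, with a metric as in Theorem \ref{converse} {\rm c):}\\
{\rm a)} the double of the exterior of any nonempty link in $\mathbb S^3$;\\
{\rm b)} the result of 0-surgery on any link of two unknotted components.
\end{corollary}

\begin{proof}
The first is $\mathbb S^3[K]$. The second is $\mathbb S^3[K_1,K_2]$, where $K_1,K_2$ are the components. Indeed, the middle sheet is the exterior of the link, and the outer sheets are solid tori whose meridian discs are bounded by the longitudes of $K_1$ and $K_2$.
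\end{proof}

\begin{remark}
In b) each side has one handle of each index $0,1,2$, and it is contractible if the linking number is $\pm1$. The contractible manifold of Mazur type studied by Akbulut \cite{Ak}, which is not a ball, arises in this way. It is therefore one side of a minimal homology sphere in a positively curved $\mathbb S^4$.
\end{remark}

\section{fundamental group}

When $n\geq4$ a single neck can carry any finite set of relations. Let $U$ be a connected $n$-manifold, and represent finitely many elements of $\pi_1(U)$ by an embedded bouquet of circles. Thicken the bouquet to an embedded $(n-1)$-dimensional handlebody $Q$, with one 0-handle and one 1-handle for each circle. We can take $Q$ to be 2-sided. As $\dim Q\geq3$, the boundary $K=\partial Q$ is connected and $\pi_1(K)\rightarrow\pi_1(Q)$ is surjective. So $K$ has codimension two, and the image of $\pi_1(K)$ in $\pi_1(U)$ is generated by the given elements. We say that $K$ \emph{carries} them. We denote by $F_k$ the free group of rank $k$.

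\begin{theorem}\label{groups}
Let $n\geq4$, and let $G$ be a group with a finite presentation on $k\geq1$ generators.
\begin{enumerate}
\item[a)] Let $(M^{n+1},g)$ be a closed connected manifold of positive Ricci curvature that contains a closed embedded 2-sided minimal hypersurface. Then there is a conformal metric of positive Ricci curvature, arbitrarily $C^1$-close to $g$, with a closed embedded minimal hypersurface one of whose sides has fundamental group $\pi_1(M)*G$.
\item[b)] There are metrics on $\mathbb S^{n+1}$ with sectional curvature $\geq1$, conformal and arbitrarily $C^1$-close to the round one, that contain a closed embedded minimal hypersurface $S$ with a side $D$ such that
\[
\pi_1(D)\cong G,\qquad\pi_1(S)\cong G*F_k.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $G=F_k/\langle\!\langle w_1,\dots,w_p\rangle\!\rangle$. By Corollary \ref{curvature} it suffices to find stacks with these groups.

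a) The given minimal hypersurface $\Sigma$ is connected by Frankel's theorem. It separates $M$ into two sides $D_-$ and $D_+$ by the dichotomy of \cite{CF}, since the Ricci curvature is positive. Let $K_2$ be a trivial link of $k$ spheres $\mathbb S^{n-2}$ in a ball of $\Sigma$. Then $\pi_1(\Sigma\setminus K_2)=\pi_1(\Sigma)*F_k$. In $\Sigma\setminus K_2$ let $K_1$ carry the $w_i$ together with generators of $\pi_1(\Sigma)$, and let $K_3$ carry generators of $\pi_1(\Sigma)$. By general position the two bouquets, and hence $K_1$ and $K_3$, can be taken disjoint.

One side of $\Sigma[K_1,K_2,K_3]$ consists of $D_-$, the middle gap and $D_+$, joined through the first and third necks. It is homotopy equivalent to
\[
D_-\ \cup\ (K_1\times[0,1])\ \cup\ (\Sigma\setminus K_2)\ \cup\ (K_3\times[0,1])\ \cup\ D_+.
\]
The factor $F_k$ maps trivially to $\pi_1(D_-)$. So by van Kampen's theorem the group of this side is obtained from $\pi_1(D_-)*\pi_1(\Sigma)*F_k*\pi_1(D_+)$ by killing the $w_i$ and identifying each element of $\pi_1(\Sigma)$ with its images in $\pi_1(D_\pm)$. This is $\pi_1(M)*G$.

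b) Let $\Sigma$ be the equator, take $K_1=\partial Q$ and $K_2$ as in a), and let $S=\mathbb S^n[K_1,K_2]$. The side containing $D_-$ has group $G$ by the same computation.

To find $\pi_1(S)$, let $Q'$ be a regular neighborhood of $Q$ in $\mathbb S^n\setminus K_2$. Since $n\geq4$, the map $\pi_1(\partial Q')\rightarrow\pi_1(Q')$ is an isomorphism, and removing $Q'$ from $\mathbb S^n$ or from $\mathbb S^n\setminus K_2$ does not change the fundamental group. Cutting $Q'\setminus K_1$ along $Q$ shows that its group is $\pi_1(Q')\times\langle t\rangle$, where $t$ is the meridian of $K_1$. Hence the first sheet has group $\langle t\rangle$, and the second has group
\[
(F_k*\langle t\rangle)/\langle\!\langle[t,w_1],\dots,[t,w_p]\rangle\!\rangle.
\]
Gluing these sheets along $K_1\times\mathbb S^1$ identifies the meridians and kills the $w_i$. This gives $G*\mathbb Z$. The group of the third sheet is free on the meridians of $K_2$, and this sheet is attached along $k$ copies of $\mathbb S^{n-2}\times\mathbb S^1$, one for each meridian. Attaching it adds a free factor $F_{k-1}$. Thus $\pi_1(S)\cong G*F_k$.
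\end{proof}

\begin{remark}
A side of a closed hypersurface is a compact manifold, so its group is finitely presented. Theorem \ref{groups} b) therefore characterizes the fundamental groups of the sides of minimal hypersurfaces in positively curved spheres of dimension at least five. We do not know whether the analog of Theorem \ref{converse} holds in those dimensions, nor to what extent its stabilizations can be avoided in dimension four.
\end{remark}

\end{document}
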